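# Height of the minimal sections of reflexive sheaves

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $\mathbf P^n$, $n\ge 3$, be projective space over an algebraically closed field $k$ of any characteristic. A *subscheme* will mean a closed subscheme of pure codimension 2 without embedded components, possibly empty. A sheaf is *dissocié* if it is a finite direct sum of sheaves $\mathcal O(t)$. We first recall how biliaison classes are described by sheaves.

**Definition 0.1** ([HMDP], [H2] 1.3). *Pseudo-isomorphism, written $\sim$, is the equivalence relation on coherent sheaves generated by the surjections with dissocié kernel.*

**Proposition 0.2** (Rao, Strano [S], Hartshorne; see [H2] 2.2 and 2.4). *Let $X$ be an integral projective scheme of dimension $\ge3$ satisfying $S_3$, with $\mathcal O_X(1)$ very ample and $H^1_*\mathcal O_X=0$.*

*a) Two subschemes $V,V'$ are in the same biliaison class if and only if $\mathcal J_V\sim\mathcal J_{V'}(t)$ for some $t$.*

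*b) If $V$ does not have the least degree in its class, it admits a descending elementary biliaison. That is, there are a subscheme $V'$, a hypersurface $Q\in|\mathcal O_X(s)|$ containing $V$ and $V'$, and an integer $e>0$ with $\mathcal J_{V/Q}\simeq\mathcal J_{V'/Q}(-e)$.*

*c) Two subschemes of least degree in a class have pseudo-isomorphic ideal sheaves.*

**Definition 0.3.** *A subscheme is minimal if it has the least degree in its class. Let $V\subset\mathbf P^n$ be a subscheme which is not arithmetically Cohen–Macaulay (ACM), and let $V_0$ be minimal in its class. The height of $V$ is the integer $h=h(V)$ such that $\mathcal J_V\sim\mathcal J_{V_0}(-h)$.*

This integer is unique, because the modules $H^i_*\mathcal J_V$, $1\le i\le n-2$, are invariant under $\sim$, are not all zero, and vanish in large degrees. By 0.2, $h(V)\geq0$, with equality exactly when $V$ is minimal. For a curve in $\mathbf P^3$, the height is the shift of its Rao module from the minimal position.

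A *minimal section* of a rank 2 reflexive sheaf is a nonzero section of its first twist that has sections. Answering a question of Hartshorne and Ellia, Martin-Deschamps proved the following.

**Theorem 0.4** ([MD1] 2.5). *A curve which is the zero scheme of a minimal section of a rank 2 bundle on $\mathbf P^3$ is minimal.*

For reduced curves this follows from the criterion of Lazarsfeld and Rao [LR]. Zhang [Z] extended that criterion to sheaves and showed that the Horrocks–Mumford bundle is minimal among the reflexive sheaves of its class. Buraggina showed that 0.4 fails for reflexive sheaves, even for those which are minimal in their class ([B]; see also [MD2] 3.8 and 3.9). On $\mathbf P^3$, the bundles are the rank 2 reflexive sheaves with $c_3=0$. This suggests two questions.

**Question I.** *How large must $c_3$ be for a minimal section to vanish along a subscheme of height $h$?*

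**Question II.** *For which ambient varieties and which ranks does 0.4 hold?*

To answer the first, put
$$\Phi(h)=h(h+3)+\min_{0\le b\le h}\Big\{\,b(b+1)+\binom{h-b+1}{3}\Big\}.$$
Its values for $h=0,1,2,\dots$ are $0,4,11,21,34,50,\dots$, and $\Phi(h)/h^2\to2$. We prove (Theorem 2.5):

> *If a minimal section of a rank 2 reflexive sheaf $\mathcal F$ on $\mathbf P^n$ vanishes along a non-ACM subscheme of height $h$, then $c_3(\mathcal F)\ge\Phi(h)$. Equality occurs for every $n\geq 3$ and every $h$.*

Thus 0.4 holds on every $\mathbf P^n$ for all rank 2 reflexive sheaves with $c_3\le3$ (see 2.8 for the ACM class), and it fails for $c_3=4$.

For the second question, we prove that on any $X$ as in 0.2, the lowest codimension 2 degeneracy loci of a bundle of rank less than $\dim X$, with determinant a power of $\mathcal O_X(1)$, are minimal (Theorem 3.2). The bound on the rank is optimal.

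In Section 1 we count the isolated degeneracy points of a homomorphism. This count is semicontinuous even when the homomorphism also degenerates along curves. In Section 2 we climb from a minimal subscheme by the basic double links of [LR], and bound the number of points created at each step. Section 3 is independent of the first two and contains a short new proof of 0.4. The use of the dual of $\mathcal J_{C/Q}$, and of sections of negative degree, comes from [MD1]. The general position arguments follow the methods of [MDP], [BBM], [H2] and [Z].

**Notation.** The *degrees* of $D=\bigoplus\mathcal O(-a_j)$ are the $a_j$. We write $D_{\le t}$ for the sum of the summands of degree $\le t$, and $D^\sharp(t)$ for its rank. The sheaves $D_{<t}$, $D_{\ge t}$, $D_{>t}$ are defined likewise.

For $\beta:D\to N$ we put $T(\beta)=\operatorname{coker}\beta^\vee$. At a point $p$ where $N$ is locally free, the *corank* of $\beta$ is the dimension of the kernel of $\beta(p)$. It equals the minimal number of generators of $T(\beta)_p$. We say that $\beta$ is *injective in codimension $j$* if its corank is zero at all points of codimension $\le j$.

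For an integral curve $\Gamma$, $\ell_\Gamma$ denotes length at its generic point. Chern classes on $\mathbf P^n$ are regarded as integers, and $c(N-D)=c(N)/c(D)$. In rank 2, $c_3$ is unchanged by twisting. Finally, $a_+=\max(a,0)$.

## 1. Study of the isolated degeneracy points of a homomorphism

In this section $N$ is a bundle on $\mathbf P^3$, and $A,D$ are dissocié. Injectivity in codimension $j$ is an open condition on $\operatorname{Hom}(D,N)$. We use two standard facts about $\beta:D\to N$.

- Suppose $\operatorname{rk}N=\operatorname{rk}D+1$ and $\beta$ is injective in codimension 1. Then its cokernel is a twist of the ideal of a curve $C$, and $T(\beta)$ is a twist of $\omega_C$. Hence
$$\sum_\Gamma\ell_\Gamma T(\beta)\,\deg\Gamma=\deg C=c_2(N-D).\tag{1}$$
- Suppose $\operatorname{rk}N=\operatorname{rk}D+2$ and $\beta$ is injective in codimension 2. Then its cokernel is reflexive, and by [H1] 2.6
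$$\operatorname{length}T(\beta)=c_3(N-D).\tag{2}$$

**Definition 1.1.** *Suppose $\operatorname{rk}N=\operatorname{rk}A+2$. For $\alpha:A\to N$, let $\varphi(\alpha)$ be the sum of the lengths of $T(\alpha)$ at the isolated points of its support.*

**Proposition 1.2.** *The function $\varphi$ is lower semicontinuous on $H=\operatorname{Hom}(A,N)$.*

**Proof.** Let $\mathcal T$ be the cokernel of the transpose of the universal homomorphism on $H\times\mathbf P^3$. Let $Z$ be the open part of its support formed by the points which are isolated in their fibre over $H$. At such a point the maximal minors have the expected codimension 3 in the fibre. So the Buchsbaum–Rim complex is exact on the fibre ([E] A2.10), and $\mathcal T$ is flat over $H$ there.

The morphism $Z\to H$ is quasi-finite and separated. Over an étale neighbourhood of $\alpha$, the fibre of $\alpha$ therefore lies in an open and closed part of $Z$ which is finite over the base. The direct image of $\mathcal T$ from this part is locally free of rank $\varphi(\alpha)$. Hence $\varphi\ge\varphi(\alpha)$ near $\alpha$. ∎

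**Proposition 1.3.** *Let $\alpha$ be as in 1.1, and let $v:\mathcal O(-m)\to N$ be such that $(\alpha,v)$ is injective in codimension 1. For a general linear form $z$, the homomorphism*
$$\alpha^+=\begin{pmatrix}\alpha&v\\0&z\end{pmatrix}:A\oplus\mathcal O(-m)\to N\oplus\mathcal O(1-m)$$
*satisfies*
$$\varphi(\alpha^+)\ge\varphi(\alpha)+\sum_{\Gamma\not\subset\operatorname{Supp}T(\alpha)}\ell_\Gamma T(\alpha,v)\,\deg\Gamma .$$

**Proof.** Off the plane $z=0$ we have $T(\alpha^+)=T(\alpha)$. A general plane misses the isolated points of $\operatorname{Supp}T(\alpha)$, so these contribute $\varphi(\alpha)$.

On the complement $U$ of $\operatorname{Supp}T(\alpha)$, the sheaf $W=T(\alpha,v)$ is generated by the image of $\mathcal O(m)$. Hence $T(\alpha^+)=W/zW$ on $U$. A general plane meets each curve occurring in the sum in finitely many points, all in $U$. These points contribute at least the sum. ∎

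**Lemma 1.4.** *Fix an integral curve $\Gamma$. Let $\gamma(t)$ be the dimension of the span of $H^0N(t)$ in the fibre at its generic point.*

*a) Every $\beta:D\to N$ has corank at least $\max_t\,(D^\sharp(t)-\gamma(t))$ along $\Gamma$, with equality for general $\beta$.*

*b) The function $\beta\mapsto\ell_\Gamma T(\beta)$ is upper semicontinuous.*

*c) Let $U\subset\mathbf P^3$ be open. Suppose that for each closed point $p\in U$, some $\beta$ is injective at $p$. Then a general $\beta$ has corank $\le1$ at all but finitely many points of $U$.*

**Proof.** Trivialize $\mathcal O(1)$ at the point considered by a linear form. The spans $W_t$ of the $H^0N(t)$ then form an increasing sequence of subspaces of the fibre of $N$.

a) The inequality holds because $\beta$ sends $D_{\le t}$ into $W_t$. Conversely, choose the columns of $\beta$ in order of increasing degree, each outside the span of the preceding ones whenever possible. If this is always possible, the corank is 0. Otherwise let the $j$-th column, of degree $t$, be the last for which it is impossible. The first $j$ columns span $W_t$, so the corank is $j-\gamma(t)\le D^\sharp(t)-\gamma(t)$.

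b) A finite module $M$ over the local ring of $\Gamma$ has length $\le l$ if and only if $M/\mathfrak m^{l+1}M$ does. This local ring contains a field over which its residue field is finite. Over that field, the condition is a lower bound on the rank of a matrix depending linearly on $\beta$.

c) Let $a_1\le\dots\le a_r$ be the degrees of $D$. Evaluation at $p$ maps $\operatorname{Hom}(D,N)$ onto $\prod W_{a_j}$. By hypothesis there are independent vectors $w_j\in W_{a_j}$. So this product contains the space of upper triangular matrices with respect to the $w_j$.

A triangular matrix of corank $\ge2$ has at least two zero diagonal entries. A general triangular matrix with two prescribed zero diagonal entries has corank 1. Thus the cone of matrices of corank $\ge2$ meets this linear subspace in codimension $\ge3$, and so has codimension $\ge3$ in the product. The set of pairs $(\beta,p)$ with $p\in U$ and corank $\ge2$ therefore has dimension at most $\dim\operatorname{Hom}(D,N)$. ∎

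**Lemma 1.5.** *Let $(\mathfrak o,\mathfrak m)$ be the local ring of $\mathbf P^3$ at the generic point of a curve. Let $M$ be the cokernel of a square matrix over $\mathfrak o$ with nonzero determinant $q\in\mathfrak m^2$. Let $x\in\mathfrak mM$ be such that $M/\mathfrak ox$ has finite length. If $y$ is general in a finite-dimensional $k$-subspace generating $M$, then*
$$\ell(M/\mathfrak oy)\le\ell(M/\mathfrak ox)-2 .$$

**Proof.** Put $B=\mathfrak o/(q)$. The $B$-module $M$ has depth 1. At a minimal prime $\mathfrak p$ of $B$ it is generated by $x$ and has Fitting ideal $(q)$, so $M_{\mathfrak p}\simeq B_{\mathfrak p}$. We may therefore regard $M$ as a fractional ideal of $B$, with $x=1$.

Let $w$ run through the finitely many normalized valuations given by the maximal ideals of the normalizations of the rings $B/\mathfrak p$. Put $n_w=\ell(B_{\mathfrak p})[k(w):\mathfrak o/\mathfrak m]$. If $y\in M$ is invertible in the total ring of fractions, then ([F] A.2 and A.3)
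$$\ell(M/By)-\ell(M/B)=\operatorname{ord}_B(y)=\sum n_w\,w(y).$$

Write $w(M)$ and $w(\mathfrak m)$ for the least values of $w$ on $M$ and $\mathfrak m$. A general $y$ has $w(y)=w(M)$ for all $w$. Since $1\in\mathfrak mM$, we have $w(M)\le-w(\mathfrak m)$. Choose $z\in\mathfrak m$ with $w(z)=w(\mathfrak m)$ for all $w$. Then
$$\operatorname{ord}_B(y)\le-\operatorname{ord}_B(z)=-\ell\big(\mathfrak o/(q,z)\big)\le-2,$$
where the last inequality holds because $q\in\mathfrak m^2$. ∎

**Proposition 1.6.** *Let $m\ge0$, and let $\beta=(u,\alpha,v):\mathcal O\oplus A\oplus\mathcal O(-m)\to N$ be a homomorphism between bundles of equal rank, with nonzero determinant. Suppose that $\psi=(u,\alpha)$ is injective in codimension 1 and that $\alpha|_{A_{<0}}$ is injective in codimension 2. Let $S$ be the finite set of integral curves along which $\psi$ has corank $\ge2$, and suppose that $\beta$ and $\psi$ have equal corank along each of them.*

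*For a general $(f,g):A\oplus\mathcal O(-m)\to\mathcal O$, put $\alpha'=\alpha-uf$ and $v'=v-ug$. Then:*

*a) $(\alpha',v')$ is injective in codimension 1;*

*b) every integral curve in $\operatorname{Supp}T(\alpha')$ belongs to $S$;*

*c) $\ell_\Gamma T(\alpha',v')\le\ell_\Gamma T(\psi)-2$ for every $\Gamma\in S$.*

**Proof.** Let $D$ be the source of $\beta$, and put $M=T(\beta)$. Let $x:\mathcal O(m)\to M$ be induced by the last summand of $D^\vee$, and let $y=(1,f,g)\in H^0D^\vee$. The map $(\alpha',v')$ is the restriction of $\beta$ to $\ker y$. Hence
$$T(\psi)=M/(x),\qquad T(\alpha',v')=M/(y),\qquad T(\alpha')=M/(x,y).$$
Up to a scalar, $y$ is general in $H^0D^\vee$. This space generates $(D_{\ge0})^\vee$. The quotient of $M$ by the image of that sheaf is $T(\alpha|_{A_{<0}})$, which has finite support. So $H^0D^\vee$ generates $M$ at every point of codimension $\le2$.

At the generic points of the surface $\det\beta=0$, $M$ is generated by $x$. Being cyclic there, it is also generated by a general $y$. This proves a).

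Along a component of $\operatorname{Supp}T(\psi)$ which is not in $S$, the sheaf $M/(x)$ is generically cyclic. So a general $y$ generates it there. This proves b).

At the generic point of $\Gamma\in S$, the modules $M$ and $M/(x)$ need the same number of generators, and this number is at least 2. Thus $x\in\mathfrak mM$ and $\det\beta\in\mathfrak m^2$, and 1.5 gives c). ∎

## 2. Height of a minimal section

**Definition 2.1.** *A rank 2 reflexive sheaf $\mathcal F$ on $\mathbf P^n$ is in initial position if $H^0\mathcal F\ne0$ and $H^0\mathcal F(-1)=0$.*

A nonzero section of such a sheaf does not vanish in codimension 1. It gives an exact sequence
$$0\to\mathcal O\to\mathcal F\to\mathcal J_V(c)\to0,\qquad c=c_1(\mathcal F),$$
where $V$ is a subscheme and $H^0\mathcal J_V(c-1)=0$. In 2.2–2.4 we assume that $V$ is not ACM, write $h=h(V)$, and fix a minimal subscheme $V_0$ of its class.

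**Proposition 2.2.** *There are integers $d_0\ge\dots\ge d_{h-1}\ge0$, a reflexive sheaf $N_0$ locally free in codimension 3, and a dissocié sheaf $A_0$ with the following property. For $0\le i\le h$ put*
$$N_i=N_0\oplus\bigoplus_{j<i}\mathcal O(-d_j),\qquad A_i=A_0\oplus\bigoplus_{j<i}\mathcal O(-d_j-1),\qquad P_i=\mathcal O\oplus A_i .$$
*Then there are injections $\psi_0:P_0\to N_0$, $\ \alpha_{\mathcal F}:A_h\to N_h$ and $\psi_V:P_h\to N_h$, with respective cokernels $\mathcal J_{V_0}(c-h)$, $\mathcal F$ and $\mathcal J_V(c)$.*

**Proof.** We have $\mathcal F\sim\mathcal J_{V_0}(c-h)$. By [H2] 1.4, 1.5 and the proof of 1.11, there are exact sequences
$$0\to A\to N_0\to\mathcal F\to0,\qquad0\to P\to N_0\to\mathcal J_{V_0}(c-h)\to0$$
with $A,P$ dissocié and $\mathcal Ext^1(N_0,\mathcal O)=0$. By the first sequence $N_0$ is reflexive, so it has projective dimension $\le1$ at points of codimension $\le3$. It is therefore free at those points. The kernel of $N_0\to\mathcal J_V(c)$ is $\mathcal O\oplus A$.

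Consider an elementary biliaison $\mathcal J_{V''/Q}\simeq\mathcal J_{V'/Q}(-e)$ with $e\geq0$, on a hypersurface of degree $s$. For any integer $a$, with $d=s-a$, it gives
$$h^0\mathcal J_{V''}(a+t)-h^0\mathcal J_{V'}(a-e+t)=h^0\mathcal O(t-d)-h^0\mathcal O(t-d-e).$$
By [H2] 2.4 b) and c), a chain of such biliaisons leads from $V$ to $V_0$, and their heights $e$ add up to $h$. Split each right-hand side into $e$ consecutive differences and add. We obtain integers $d_0\ge\dots\ge d_{h-1}$ with
$$h^0\mathcal J_V(c+t)-h^0\mathcal J_{V_0}(c-h+t)=\sum_j\big(h^0\mathcal O(t-d_j)-h^0\mathcal O(t-d_j-1)\big).$$
For $t=-1$ the left side is $\le0$, so all $d_j\ge0$.

The left side also equals $h^0P(t)-h^0(\mathcal O\oplus A)(t)$. A dissocié sheaf is determined by its Hilbert function, so
$$P\oplus\bigoplus\mathcal O(-d_j-1)\simeq\mathcal O\oplus A\oplus\bigoplus\mathcal O(-d_j).$$
Since $d_j+1>0$, we can write $P=\mathcal O\oplus A_0$, and then $A_h\simeq A\oplus\bigoplus\mathcal O(-d_j)$. Adding the identity of $\bigoplus\mathcal O(-d_j)$ to $A\to N_0$ and to $\mathcal O\oplus A\to N_0$ gives $\alpha_{\mathcal F}$ and $\psi_V$. ∎

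For $0\le i<h$ put
$$s_i=c-h+i+d_i+1.\tag{3}$$
Passing from $i$ to $i+1$ multiplies the Chern polynomial of $N_i-P_i$ by $1+t+(d_i+1)t^2+\cdots$. Hence
$$c_1(N_i-P_i)=c-h+i,\qquad c_2(N_i-P_i)=\deg V_0+\sum_{j<i}s_j.\tag{4}$$

**Proposition 2.3.** *For $0\le i<h$ there are $\psi_i:P_i\to N_i$, injective in codimension 1, and $v_i:\mathcal O(-d_i-1)\to N_i$ such that $\det(\psi_i,v_i)\ne0$. Moreover $s_i\ge2$.*

**Proof.** We already have $\psi_0$. Suppose $\psi_i$ is constructed, and put $m=d_i+1$. Its cokernel is $\mathcal J_{V_i}(c-h+i)$ for a subscheme $V_i$ in the class of $V$. We claim that $H^0\mathcal J_{V_i}(s_i)\ne0$.

Otherwise $H^0P_i(t)=H^0N_i(t)$ for all $t\le m$. Since $d_j+1\le m$ for $j\ge i$, the restriction of $\psi_V$ to $(P_h)_{\le m}$ then factors through a map
$$(P_i)_{\le m}\oplus\bigoplus_{j\ge i}\mathcal O(-d_j-1)\longrightarrow(P_i)_{\le m}\oplus\bigoplus_{j\ge i}\mathcal O(-d_j).$$
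The determinant of this map has degree $h-i>0$. This is impossible, because $\psi_V$ is injective in codimension 1.

So there is a nonzero $q\in H^0\mathcal J_{V_i}(s_i)$, and we take for $v_i$ a lift of $q$. Since $V_i$ is not ACM, it lies in no hyperplane, and $s_i\ge2$.

Finally, let $z$ be a linear form not dividing $q$. Then $\psi_{i+1}=\begin{pmatrix}\psi_i&v_i\\0&z\end{pmatrix}$ is injective in codimension 1. Indeed, off $z=0$ it has the corank of $\psi_i$, and at the generic point of $z=0$ the map $(\psi_i,v_i)$ is invertible. ∎

**Proposition 2.4.** *We have*
$$c_3(\mathcal F)\ge2h+\sum_{i=0}^{h-1}s_i\,(h-i+d_i).$$

**Proof.** Restrict all the sheaves and maps of 2.2 and 2.3 to a general $\mathbf P^3\subset\mathbf P^n$, keeping the same notation. The $N_i$ become bundles, $\alpha_{\mathcal F}$ remains injective in codimension 2, the $\psi_i$ remain injective in codimension 1, and $\det(\psi_i,v_i)\neq0$. The first three Chern classes are unchanged. The degeneracy curve $C_0$ of $\psi_0$ has degree $\deg V_0$, which is at least 2 because $V_0$ is not ACM.

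Put
$$\mu_i=2+\sum_{j<i}s_j+(d_i+1)s_i .$$
The sum of the $\mu_i$ is the right side of the stated inequality. We prove by induction on $i$ that
$$\varphi(\alpha)\ge\sum_{j<i}\mu_j\quad\text{for a general }\alpha:A_i\to N_i.\tag{5}$$
By 1.2 it suffices to find one such $\alpha$. For $i=h$, a general $\alpha$ is injective in codimension 2, as $\alpha_{\mathcal F}$ is. Then $\varphi(\alpha)=c_3(\mathcal F)$ by (2), and the proposition follows.

For $i=0$, (5) is trivial. Assume it for some $i<h$. Put $m=d_i+1$ and $D=P_i\oplus\mathcal O(-m)$. Choose a general $\beta=(u,\alpha,v):D\to N_i$, and put $\psi=(u,\alpha)$.

*Step 1: the hypotheses of 1.6 hold.* By 2.3, $\det\beta\ne0$ and $\psi$ is injective in codimension 1. Since all $d_j\ge0$, we have $(A_i)_{<0}=(A_h)_{<0}$, and $\alpha_{\mathcal F}$ sends this sheaf into $N_0\subset N_i$. That restriction is injective in codimension 2. Hence so is the restriction of the general $\alpha$.

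Let $S$ be the set of curves along which $\psi$ has corank $\ge2$. For a linear form $z$, consider $\psi_0\oplus z\cdot\mathrm{id}:P_i\to N_i$. Off the plane $z=0$, its transpose has cokernel $T(\psi_0)$. Letting $z$ vary, we may apply 1.4 c) to the complement of $C_0$, and 1.4 b) to each component of $C_0$. We find that every $\Gamma\in S$ is a component of $C_0$, and that
$$\ell_\Gamma T(\psi)\le\ell_\Gamma T(\psi_0).\tag{6}$$

Fix a component $\Gamma$ of $C_0$, and let $\gamma_j$ be the function of 1.4 for $N_j$. Since $\alpha_{\mathcal F}$ is injective at the generic point of $\Gamma$, we have $A_h^\sharp(t)\le\gamma_h(t)$ for all $t$. For $t\ge m$, the ordering of the $d_j$ gives
$$A_h^\sharp(t)=A_i^\sharp(t)+h-i,\qquad\gamma_h(t)=\gamma_i(t)+h-i.$$
Thus $D^\sharp(t)-\gamma_i(t)\le2$ for $t\ge m$. For $t<m$ we have $D^\sharp(t)=P_i^\sharp(t)$. By 1.4 a),
$$\operatorname{corank}_\Gamma\beta\le\max(2,\operatorname{corank}_\Gamma\psi).$$
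So $\beta$ and $\psi$ have the same corank along every $\Gamma\in S$.

*Step 2: counting the new points.* Take $(\alpha',v')$ as in 1.6. The choice $f=0$ gives back $\alpha$, so $\varphi(\alpha')\ge\varphi(\alpha)$ by 1.2. By (1), (3) and (4),
$$\sum_\Gamma\ell_\Gamma T(\alpha',v')\deg\Gamma=c_2\big(N_i-A_i-\mathcal O(-m)\big)=\deg C_0+\sum_{j<i}s_j+ms_i .$$
The curves of $S$ contribute at most $\deg C_0-2$ to the left side. If $S$ is empty, this holds because $\deg C_0\ge2$. Otherwise it follows from 1.6 c), (6), and (1) applied to $\psi_0$.

The remaining curves therefore contribute at least $\mu_i$. By 1.6 b), none of them lies in $\operatorname{Supp}T(\alpha')$. Now 1.3 gives a map $A_{i+1}\to N_{i+1}$ for which $\varphi\ge\varphi(\alpha)+\mu_i$. This proves (5) for $i+1$. ∎

**Theorem 2.5.** *Let $\mathcal F$ be a rank 2 reflexive sheaf on $\mathbf P^n$, $n\ge3$, and let $V$ be the zero scheme of a minimal section. If $V$ is not ACM, then*
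$$c_3(\mathcal F)\ge\Phi\big(h(V)\big).$$
*For every $n\ge3$ and $h\ge0$, equality holds for some such $\mathcal F$ and $V$ with $h(V)=h$.*

**Proof.** We may assume that $\mathcal F$ is in initial position. For $h=0$ the inequality is 2.4, so let $h\ge1$. Put $b=h+1-c$. By (3), $s_i=2+i-b+d_i$. Since $s_i\ge2$ and $d_i\ge0$, we get
$$d_i\ge(b-i)_+,\qquad s_i\ge2+(i-b)_+ .$$
So 2.4 gives $c_3(\mathcal F)\ge G(b)$, where
$$G(b)=2h+\sum_{i=0}^{h-1}\big(2+(i-b)_+\big)\big(h-i+(b-i)_+\big).$$
Comparing term by term, $G(b)\ge G(0)$ for $b<0$, and $G(b)\ge G(h-1)$ for $b\geq h$. For $0\le b\le h$, expanding the product gives
$$G(b)=h(h+3)+b(b+1)+\binom{h-b+1}{3}.$$
This proves the inequality. It also shows that $\Phi(h)=G(b)$ for some $0\le b\le h-1$. For the equality we need the following lemma.

**Lemma 2.6.** *Let $0\le b\le h-1$. There are a non-ACM double line $C\subset\mathbf P^3$ and a rank 2 reflexive sheaf $\mathcal F$ in initial position such that*
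$$\mathcal F\sim\mathcal J_C(1-b),\qquad c_1(\mathcal F)=h+1-b,\qquad c_3(\mathcal F)=G(b).$$

**Proof.** Let $C$ be the double structure on the line $L$: $x_0=x_1=0$ defined by
$$(x_0^2,\ x_0x_1,\ x_1^2,\ x_0x_2^{b+2}-x_1x_3^{b+2}).$$
It is a local complete intersection with $\mathcal J_L/\mathcal J_C\simeq\mathcal O_L(b+1)$. Its genus is $-b-2$, so it is not ACM, and $\omega_C\simeq\mathcal O_C(-b-3)$. Serre's construction gives a bundle $\mathcal E$ with
$$0\to\mathcal O\to\mathcal E\to\mathcal J_C(1-b)\to0 .$$
Put $r=h-b\geq1$, and take a general map
$$\alpha:\mathcal O(-1)^{r-1}\oplus\mathcal O(-b-1)\to N=\mathcal E\oplus\mathcal O^r .$$

At a point off $L$, the sections of $N(1)$ span a space of dimension $\ge r+1$, and those of $N(b+1)$ span the whole fibre, of dimension $r+2$. So the maps which degenerate at that point have codimension $\ge3$. At a point of $L$ some map is injective, by using the summand $\mathcal O^r$. Hence $\alpha$ degenerates only on a finite set, and $\mathcal F=\operatorname{coker}\alpha$ is reflexive.

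This sheaf is in initial position, is pseudo-isomorphic to $\mathcal E$, and has $c_1=r+1$. Modulo $t^4$, the Chern polynomial of $\mathcal F(1)$ is
$$\frac{1+(3-b)t+(4-b)t^2}{1-bt}\,(1+t)^r=\big(1+3t+(2b+4)t^2+b(2b+4)t^3\big)(1+t)^r .$$
Therefore $c_3(\mathcal F)=(b+r)(2b+4)+3\binom r2+\binom r3=G(b)$. ∎

**End of the proof of Theorem 2.5.** A non-ACM subscheme of degree 2 is minimal. So a nonzero section of the sheaf of 2.6 vanishes along a curve of height $(h+1-b)-(1-b)=h$. A suitable $b$ gives equality on $\mathbf P^3$. For $h=0$, take the bundle $\mathcal E$ itself.

For $n>3$ we take cones. Let $R\subset R'$ be the coordinate rings of $\mathbf P^3$ and $\mathbf P^n$. The module $H^0_*\mathcal F\otimes_RR'$ is reflexive, and defines a sheaf $\mathcal F'$ in initial position with the same $c_1$ and $c_3$. A short exact sequence with dissocié kernel remains exact after applying $H^0_*$ and then $\otimes_RR'$. So $\mathcal F'\sim\mathcal J_{C'}(1-b)$, where $C'$ is the cone over $C$. This cone has degree 2 and is not ACM, so the sections of $\mathcal F'$ again vanish along subschemes of height $h$. ∎

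**Corollary 2.7.** *Let $\mathcal F$ be a rank 2 reflexive sheaf on $\mathbf P^n$ with $c_3(\mathcal F)\le3$. If the zero scheme of a minimal section is not ACM, it is minimal. This fails for $c_3=4$ on every $\mathbf P^n$.*

**Proof.** We have $\Phi(1)=4$ and $\Phi(h)\ge h(h+3)$. ∎

**Remarks 2.8.**

1) Suppose that $c_3(\mathcal F)\le3$ and that $V$ is ACM and nonempty. Then $V$ is a linear subspace, so it has the least degree among the nonempty members of its class.

Indeed, $H^0_*\mathcal F$ then has a minimal free resolution of length one, given by an $(r+2)\times r$ matrix with $r\ge1$. The cokernel of the transposed matrix is Cohen–Macaulay of codimension 3 and multiplicity $c_3$. Its Artinian reduction is a module over three variables with $r$ generators and $r+2$ relations. So $c_3\ge r+3r-(r+2)$, which forces $r=1$. If the three entries have degrees $e_1\ge e_2\ge e_3$, then $e_1e_2e_3=c_3\leq3$, and $\deg V=e_2e_3=1$.

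2) The Serre correspondence ([H1] 4.1) turns 2.5 into a statement about curves. Let $C\subset\mathbf P^3$ be a non-ACM curve of degree $d$ and genus $g$. Suppose that $H^0\mathcal J_C(t+3)=0$ and that some section generates $\omega_C(-t)$ outside a finite set. Then
$$2g-2-td\ge\Phi\big(h(C)\big).$$

## 3. Minimality of the degeneracy loci of bundles of small rank

In this section $X$ is as in 0.2, of dimension $n$, and $\mathcal E$ is a bundle of rank $r\ge2$ with $\det\mathcal E\simeq\mathcal O_X(c)$. Consider the maps $\delta:D\to\mathcal E$ which are injective in codimension 1, with $D$ dissocié of rank $r-1$. Such maps exist, and each has cokernel $\mathcal J_V(t)$ for a subscheme $V$, where $t=c-c_1(D)$ ([H2] 1.7, 1.8).

The degrees of $D$ are bounded below, so $t$ has a least value. When $t$ takes this value we call $V$ a *lowest degeneracy locus* of $\mathcal E$. For $r=2$, a minimal section vanishing in codimension 2 defines a lowest degeneracy locus.

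**Proposition 3.1.** *Suppose $r<n$. Let $0\to\mathcal O_X(-m)\to N\to\mathcal E\to0$ be exact, and let $d<m$. Then a section of $N(d)$ vanishes at every point where its image in $\mathcal E(d)$ vanishes.*

**Proof.** If the image vanishes at $p$, it vanishes on an integral projective variety $Z\ni p$ of dimension at least $n-r>0$. The restriction of the section to $Z$ lies in $H^0\mathcal O_Z(d-m)=0$. ∎

**Theorem 3.2.** *If $r<n$, every lowest degeneracy locus of $\mathcal E$ is minimal in its biliaison class on $X$.*

**Proof.** Suppose that a lowest degeneracy locus $V$, defined by $\delta:D\to\mathcal E$, is not minimal. By 0.2 b), we have $\mathcal J_{V/Q}\simeq\mathcal J_{V'/Q}(-e)$ with $e>0$ and $Q\in|\mathcal O_X(s)|$.

Put $d=s-t$ and $B=D\oplus\mathcal O_X(-d)$. Lifting the equation of $Q$ to $\mathcal E(d)$ extends $\delta$ to an injection $\beta:B\to\mathcal E$ with cokernel $\mathcal J_{V/Q}(t)$. Let $N$ be the fibre product of $\mathcal E$ and $\mathcal J_{V'}(t-e)$ over this cokernel. We get exact sequences
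$$0\to\mathcal O_X(-d-e)\to N\to\mathcal E\to0,\qquad0\to B\to N\to\mathcal J_{V'}(t-e)\to0 .$$
The map $B\to N$ lifts $\beta$ and is injective on the fibres outside $V'$. Since $B_{\le d}(d)$ is globally generated, 3.1 shows that $\beta|_{B_{\le d}}$ is also injective on the fibres outside $V'$.

It follows that $(B_{>d})^\vee$ generates $T(\beta)$ at the generic points of $Q$. At these points $T(\beta)$ is nonzero, and it is cyclic because $\delta$ is injective in codimension 1. In particular $B_{>d}\ne0$. Let $m$ be its least degree.

The sheaf $(B_{>d})^\vee(-m)$ is globally generated. So a general $y:B\to\mathcal O_X(-m)$ generates $T(\beta)(-m)$ at the generic points of $Q$. It is also an isomorphism on a summand of degree $m$, so $D'=\ker y$ is dissocié of rank $r-1$. As $T(\beta|_{D'})=T(\beta)/(y)$, the map $D'\to\mathcal E$ is injective in codimension 1. But
$$c_1(D')=c_1(D)-d+m>c_1(D),$$
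which contradicts the minimality of $t$. ∎

Theorem 0.4 is the case $X=\mathbf P^3$, $r=2$.

**Example 3.3.** Theorem 3.2 fails for $r=n$ on every $\mathbf P^n$. Let $\mathcal E$ be the cokernel of a general map $\mathcal O(-3)\to\Omega^1\oplus\mathcal O(-2)$. It is a bundle of rank $n$ with $c_1=-n$ and $H^0\mathcal E(1)=0$. So each of its degeneracy loci $V$ satisfies $\mathcal J_V(t)\sim\Omega^1$ with $t\ge-n+2(n-1)=n-2$.

On the other hand, $n-1$ general sections of $\Omega^1(2)$ define a subscheme $V'$ with $\mathcal J_{V'}(n-3)\sim\Omega^1$. The class is not ACM, since $H^1\Omega^1\ne0$. Hence $h(V)\ge h(V')+1$, and no degeneracy locus of $\mathcal E$ is minimal.
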